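\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\sc An Online Kraft-McMillan Inequality for \\ Fix-free Codes and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We determine, up to an absolute constant factor, which
weighted Kraft conditions allow a code to be built one word at a time
and decoded instantaneously from both ends. The classical
converse~\cite{Kraft,McMillan}, which Nagaraj~\cite{Nagaraj} proved by
allocating intervals on the binary map, takes a sorted list of lengths
and returns a prefix code. It has been strengthened in two separate
directions. First, the lengths may arrive in any order, each codeword
being fixed before the next length is known. This is the Kraft-Chaitin
theorem~\cite{Chaitin,DH}, later extended to layered
requests~\cite{BL,Shen}. Second, the code may be made suffix-free as
well, if the Kraft sum is smaller. For binary codes, Ahlswede,
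Balkenhol and Khachatrian~\cite{ABK} showed that $1/2$ suffices and
conjectured $3/4$, and Yekhanin~\cite{Yekhanin} reached $5/8$. The
conjecture is known for three distinct lengths~\cite{CZ,GS}.

Here we obtain both properties together and find their exact order of
cost, over every alphabet. For lengths up to $l_{\max}$, the largest
Kraft sum that can be guaranteed is of order $1/\sqrt{\log l_{\max}}$.
If the Kraft sum is allowed to be $1$, a codeword of length $n$ must be
lengthened by $(\frac12+o(1))\log\log n$ letters in the worst case, and
this is enough. We know of no earlier work on the combined problem. The
obvious solution, which writes $n$ at both ends of the word, costs
about $2\log n$ letters.

\section{Online Kraft-McMillan Inequality}

\noindent Let $A=\{0,\ldots,q-1\}$ with $q\ge2$. Nonempty words
$w_1,w_2,\ldots$ over $A$ form a {\it fix-free} code if, for $i\ne j$,
the word $w_i$ is neither a prefix nor a suffix of $w_j$. An {\it online
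rule} receives positive integers $l_1,l_2,\ldots$, called {\it
requests}, and answers $l_i$ with a word $w_i$ that depends only on
$l_1,\ldots,l_i$.

Give each length $l\ge1$ a weight $\theta(l)\ge0$. A finite or infinite
sequence of requests is {\it admissible} if it uses only lengths of
positive weight and
\begin{equation}
\sum_i \frac{q^{-l_i}}{\theta(l_i)}\le 1. \label{eq:adm}
\end{equation}
The choice $\theta\equiv1$ gives the usual Kraft condition. For
$k\ge0$, the lengths $2^k\le l<2^{k+1}$ form {\it octave} $k$. Let
$\theta_k$ be the largest weight in octave $k$, and put
\[
\|\theta\|=\Big(\sum_{k\ge0}\theta_k^2\Big)^{1/2}.
\]

\medskip\noindent{\bf Theorem 1.} {\it Suppose that an online rule
answers every admissible sequence with a fix-free code in which
$|w_i|\le l_i$. Then
\begin{equation}
\|\theta\|\le 20. \label{eq:main}
\end{equation}
The same holds if the rule only has to answer finite sequences with
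$l_1\ge l_2\ge\cdots$.}

\medskip Section 2 shows that the same inequality, with a smaller
absolute constant, is sufficient.

\subsection*{The Baker's map}

The {\it itinerary} of $x\in[0,1)$ under $x\mapsto qx \bmod 1$ is its
sequence of base-$q$ digits. As in~\cite{Nagaraj}, the points whose
itinerary begins with $w$ form an interval $I(w)$ of length $q^{-|w|}$.
Two such intervals meet exactly when one word is a prefix of the other.
Suffixes appear when we pass to the invertible extension of this map,
\[
(x,y)\mapsto\Big(qx-\lfloor qx\rfloor,\ \frac{y+\lfloor qx\rfloor}{q}\Big),
\qquad (x,y)\in[0,1)^2 .
\]
In $|w|$ steps it carries the vertical strip $I(w)\times[0,1)$ onto the
horizontal strip $[0,1)\times I(\bar w)$, where $\bar w$ is $w$
reversed. A code is fix-free exactly when its vertical strips are
{\bf disjoint} and its horizontal strips are {\bf disjoint}.

We write $\lambda$ for Lebesgue measure, and
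$\mu(W)=\sum_{w\in W}q^{-|w|}$ for a set of words $W$. Let $C$ be a
finite set of words, each of length at least $r$. Let $X_r(C)$ be the
union of the intervals $I(u)$ over the prefixes $u$ of length $r$ of
words of $C$. Define $Y_r(C)$ in the same way from the reversed words,
and put
\[
\Phi_r(C)=\lambda(X_r(C))+\lambda(Y_r(C))\in[0,2].
\]
This is the total width of the strips when they are seen at resolution
$q^{-r}$. It does not decrease when $r$ is lowered or $C$ is enlarged.

The next lemma says that new words must either fit into the gaps left
by older, longer words or cause a large increase in width. It uses the
independence of the two ends of a long word, which was also exploited
in~\cite{ABK}.

\subsection*{{\it Lemma 1:}}
Let $0\le 2h\le m$. Let $C$ and $D$ be disjoint finite sets whose union
is fix-free. Suppose that the words of $C$ have length at least $m$,
and that those of $D$ have lengths in $[2h,m]$. Put
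\[
\delta=\Phi_h(C)-\Phi_m(C),\qquad \Delta=\Phi_h(C\cup D)-\Phi_h(C).
\]
Then $|D|\,q^{-m}\le\delta+\Delta^2/2$.

\subsubsection*{{\it Proof:}}
A word $w\in D$ has length at most $m$ and is not a prefix of a word of
$C$, so $I(w)$ misses $X_m(C)$. Since $|w|\ge h$, the interval $I(w)$
either lies in $X_h(C)$ or misses it. The intervals $I(w)$, $w\in D$,
are disjoint and have length at least $q^{-m}$. Hence at most
$q^m\lambda(X_h(C)\setminus X_m(C))$ of them lie in $X_h(C)$. The same
argument applies to the reversed words. So all but at most $\delta q^m$
words of $D$ have a prefix of length $h$ that begins no word of $C$,
and also a suffix of length $h$ that ends no word of $C$.

Let $D$ contribute $aq^h$ new prefixes and $bq^h$ new suffixes of
length $h$, so that $a+b=\Delta$. For $n\ge2h$, the first $h$ and the
last $h$ positions of a word of length $n$ are disjoint. There are
therefore $ab\,q^n$ words of length $n$ with both ends among these.
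Summing over $2h\le n\le m$ gives at most
$2ab\,q^m\le q^m\Delta^2/2$ words.$\hfill\square$

\section*{{\it Proof of the Online Kraft-McMillan Inequality}}

We request ever shorter words, that is, ever wider strips. Requests of
growing size are also the basis of Robson's lower bound for storage
allocation~\cite{Robson}.

No rule can answer $q^l+1$ requests of length $l$, because the answers
would give disjoint intervals of total length greater than $1$. That
sequence is therefore inadmissible, and $\theta(l)<1+q^{-l}\le3/2$ for
every $l$.

Take lengths $m_1,\ldots,m_N$ such that
\begin{equation}
m_{j+1}\le m_j/4,\qquad \eta_j:=\theta(m_j)^2/49\ \ge\ q^{-m_j/2}.
\label{eq:scales}
\end{equation}
We claim that $\sum_j\eta_j\le2$. Put $h_j=\lfloor m_j/4\rfloor$, so
that $m_{j+1}\le h_j$. We play $N$ rounds against the rule. Starting
from $C_0=\emptyset$, we keep a set $C_j$ of answers received in the
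first $j$ rounds, all of length at least $h_j$. At the start of round
$j$, compute
\[
\delta_j=\Phi_{h_j}(C_{j-1})-\Phi_{m_j}(C_{j-1}).
\]
If $\delta_j\ge\eta_j$, request nothing and put $C_j=C_{j-1}$.
Otherwise call the round {\it active}, and request the length $m_j$
exactly
\[
t_j=\lceil 4\eta_jq^{m_j}\rceil\le5\eta_jq^{m_j}
\]
times. There are fewer than $q^{2h_j}\le q^{m_j/2}\le\eta_jq^{m_j}$
words of length below $2h_j$. So at least $3\eta_jq^{m_j}$ of the
answers have length at least $2h_j$. Add these answers to $C_{j-1}$ to
form $C_j$.

In either case put $\Delta_j=\Phi_{h_j}(C_j)-\Phi_{h_j}(C_{j-1})$. In an
active round, Lemma 1 gives $3\eta_j\le\delta_j+\Delta_j^2/2$. Since
$\delta_j<\eta_j$, it follows that
\begin{equation}
\Delta_j\ge2\sqrt{\eta_j}. \label{eq:gain}
\end{equation}
In every round,
$\delta_j+\Delta_j=\Phi_{h_j}(C_j)-\Phi_{m_j}(C_{j-1})$. For $j\ge2$ we
also have $\Phi_{m_j}(C_{j-1})\ge\Phi_{h_{j-1}}(C_{j-1})$. After $j$
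completed rounds, therefore,
\begin{equation}
\sum_{i\le j}(\delta_i+\Delta_i)\le\Phi_{h_j}(C_j)\le2.
\label{eq:tel}
\end{equation}

We check by induction that the requests stay admissible, so that the
rule does answer them. An active round $i$ adds at most
$5\eta_i/\theta(m_i)=\frac57\sqrt{\eta_i}$ to the sum
in~(\ref{eq:adm}). Suppose that the rounds before $j$ have been
completed. By (\ref{eq:gain}) and~(\ref{eq:tel}), the active ones among
them have $\sum\sqrt{\eta_i}\le1$. Also $\sqrt{\eta_j}\le3/14$. With
round $j$ included, the sum in~(\ref{eq:adm}) is thus at most
$\frac57(1+\frac3{14})<1$.

All $N$ rounds are therefore completed. Each has
$\delta_j+\Delta_j\ge\eta_j$, and the claim follows
from~(\ref{eq:tel}).

Now choose in each octave $k$ a length $n_k$ with
$\theta(n_k)=\theta_k$. The octaves with $\theta_k^2/49<q^{-n_k/2}$
contribute at most $\sum_{k\ge0}2^{-2^{k-1}}<2$ to
$\sum_k\theta_k^2/49$. Divide the other octaves into three classes
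according to $k\bmod3$. If $k'\le k-3$, then
$n_{k'}<2^{k-2}\le n_k/4$. So any finite set of lengths from one class,
listed in decreasing order, satisfies~(\ref{eq:scales}), and each class
contributes at most $2$. Hence
$\|\theta\|^2\le49\cdot8<400$.$\hfill\square$

\section{Converse of the Online Kraft-McMillan Inequality}

\noindent{\bf Theorem 2.} {\it If $\|\theta\|\le1/25000$, there is an
online rule that answers every admissible sequence, in any order, with
a fix-free code in which $|w_i|=l_i$. If $\theta$ is a computable
function with rational values, the rule is computable.}

\medskip We first show how to serve one octave at a cost that does not
depend on how many lengths it contains. For this we need markers that
cannot overlap. Lemma 2 is a form of the classical construction of
Gilbert and Levenshtein~\cite{Gilbert,Lev}; see~\cite{Blackburn} for
general alphabets. We include the proof to fix the constant. Call a
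letter {\it low} if it is less than $\lfloor q/2\rfloor$, and {\it high}
otherwise. The proportion $\beta$ of low letters lies in $[1/3,1/2]$.

\subsection*{{\it Lemma 2:}}
For $h\ge32$ there is a set $M\subseteq A^h$ with $\mu(M)\ge1/(48h)$
such that no nonempty proper suffix of a word of $M$ is a prefix of a
word of $M$.

\subsubsection*{{\it Proof:}}
Let $s$ be the least integer with $\beta^s\le1/(2h)$. Then
$\beta^s\ge1/(6h)$ and $s\le\lceil\log_2 2h\rceil\le h-2$. A word of $M$
consists of $s$ low letters, a high letter, a block of $h-s-2$ letters
without $s$ consecutive low ones, and a final high letter. By the union
bound,
\[
\mu(M)\ge\beta^s(1-\beta)^2(1-h\beta^s)\ge\frac1{48h}.
\]
A nonempty prefix of length at most $s$ ends in a low letter, and no
suffix does. A longer prefix begins with $s$ low letters, and no proper
suffix does.$\hfill\square$

\subsection*{{\it Lemma 3:}}
Let $L=2^k\ge128$, $h=L/4$ and $1/L\le\rho\le1$. Let $U,V\subseteq A^h$
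be nonempty. There is a set $W$ of words with lengths in octave $k$,
each beginning with a word of $U$ and ending with a word of $V$, with
the following properties.
\begin{itemize}
\item[(a)] The union of the intervals $I(w)$, $w\in W$, has measure at
most $\rho\mu(U)/8$. The union of the intervals $I(\bar w)$ has measure
at most $\rho\mu(V)/8$.
\item[(b)] An online rule answers requests from octave $k$ with a
fix-free code contained in $W$, with exactly the requested lengths. It
can fail only when the requests it has already answered have Kraft sum
at least $\rho\mu(U)\mu(V)/120$.
\end{itemize}
We call $W$, together with this rule, a {\it box} of density $\rho$.

\subsubsection*{{\it Proof:}}
For $L\ge128$ we have
\begin{equation}
q^{h}\ge2^{L/4}\ge600L^3. \label{eq:big}
\end{equation}
The set $M$ of Lemma 2 has $\mu(M)\ge1/(12L)$. So it contains disjoint
subsets $M_1,\ldots,M_{2L}$ with $\lfloor\rho q^h/(24L^2)\rfloor$ words
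each. Call the words in their union $M'$ {\it markers}.
By~(\ref{eq:big}) and $\rho\ge1/L$,
\[
\mu(M')\le\frac{\rho}{12L},\qquad
\mu(M_j)\ge\frac{\rho}{24L^2}-\frac{\rho}{600L^2}=\frac{\rho}{25L^2}.
\]
A word $z$ with $L/2\le|z|<3L/2$ has {\it colour} $j$ if it contains
exactly one occurrence of a marker and that marker is in $M_j$. Let $W$
consist of all words $uzv$ with $u\in U$, $v\in V$ and $z$ coloured.
Give $uzv$ the colour of $z$.

A point of $\bigcup_{w\in W}I(w)$ has an itinerary that begins with a
word of $U$, after which a marker starts in one of the next $3L/2$
positions. Such points have measure at most
$\mu(U)\cdot\frac{3L}2\cdot\frac{\rho}{12L}=\rho\mu(U)/8$. The reversed
words are treated in the same way. This proves (a).

For (b), fix a colour $j$ and a length $n\in[L/2,3L/2)$, and choose
$z\in A^n$ uniformly at random. There are more than $L/4$ positions at
which a marker can occur. Condition on a given marker at a given
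position. No other occurrence can overlap it, and the remaining letters
are still independent and uniform. So a second occurrence has
probability at most $\frac{3L}2\mu(M')\le\frac18$. The probability that
$z$ has colour $j$ is therefore at least
\begin{equation}
\frac L4\cdot\frac{\rho}{25L^2}\cdot\frac78\ \ge\ \frac{\rho}{120L}.
\label{eq:colour}
\end{equation}

If $uzv\in W$ is a prefix of $u'z'v'\in W$, then $z$ is a prefix of
$z'$. The marker of $z$ is then the marker of $z'$, and the colours
agree. The same holds for suffixes. Hence words of different colours
never conflict.

The rule uses each colour for only one length. It answers a request $l$
with an unused word of length $l$ in the colour most recently assigned
to $l$. If there is no such word, it first assigns a fresh colour to
$l$. Answers of the same colour are distinct words of equal length, so
the code is fix-free. The rule can fail only after all $2L$ colours have
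been assigned. The octave contains $L$ lengths, and each has at most one
colour that is not yet exhausted. At least $L$ colours are thus
exhausted. By~(\ref{eq:colour}), each of them has supplied a Kraft sum
of at least $\rho\mu(U)\mu(V)/(120L)$.$\hfill\square$

\section*{{\it Proof of the Converse}}

Put $\varepsilon=1/25000$. Say that $w$ {\it lies over} an interval $J$
if both $I(w)$ and $I(\bar w)$ are contained in $J$. Words lying over
disjoint intervals never conflict. We use $[0,\frac12)$ for short words,
$[\frac12,\frac34)$ for one sparse box per octave, and $[\frac34,1)$ for
further boxes opened on demand. For an interval $J\subseteq[0,1)$, put
$H_h(J)=\{u\in A^h:I(u)\subseteq J\}$. Then
\[
\lambda(J)-2q^{-h}\le\mu(H_h(J))\le\lambda(J).
\]

\medskip\noindent{\it Short words.} Since $\theta(l)\le\varepsilon$, a
length $l$ is requested at most $\lfloor\varepsilon q^l\rfloor$ times.
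We prepare in advance a fix-free code with this many words of each
length $l<128$. Choose its words one at a time, in order of length,
among those that begin and end with a low letter. These candidates lie
over $[0,\frac12)$, and they make up at least $1/9$ of the words of each
length. The words already chosen exclude a proportion of at most
$2\cdot127\varepsilon<1/9$, so a choice is always available. All
requests below $128$ are answered from this code.

\medskip\noindent{\it The first box of each octave.} For $k\ge7$, put
\[
\rho_k=\max\{\theta_k^2/\varepsilon^2,\ 2^{-k}\}.
\]
Then $\rho_k\le1$ and $\sum_{k\ge7}\rho_k\le65/64$. Divide
$[\frac12,\frac34)$ into three intervals $J_0,J_1,J_2$ of length $1/12$.

We define boxes $W_7,W_8,\ldots$ recursively. Given $k$, put
$h=2^{k-2}$ and $J=J_{k\bmod3}$. Let $E$ be the union of the earlier
boxes $W_{k-3},W_{k-6},\ldots$, if there are any. All words of $E$ are
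shorter than $h$. Put
\begin{align*}
U_k&=\{u\in H_h(J):\ u\mbox{ has no prefix in }E\},\\
V_k&=\{v:\ \bar v\in H_h(J),\ v\mbox{ has no suffix in }E\}.
\end{align*}
Lemma 3(a), applied to the earlier boxes, gives
\[
\mu(U_k),\ \mu(V_k)\ \ge\
\frac1{12}-2^{-31}-\frac18\cdot\frac1{12}\cdot\frac{65}{64}\ >\ \frac1{14}.
\]
Let $W_k$ be the box of density $\rho_k$ built on $U_k$ and $V_k$. Its
words lie over $J$ and have no prefix or suffix in $E$. Thus words from
different boxes $W_k$ never conflict.

Requests from octave $k$ are sent to $W_k$ until it fails. If it does
fail, Lemma 3(b) shows that the Kraft sum $x$ answered in this octave
satisfies $x\ge\rho_k/(120\cdot14^2)$. In particular,
\begin{equation}
\sqrt x\ \ge\ \frac{\sqrt{\rho_k}}{154}\ \ge\
\frac{\theta_k}{154\,\varepsilon}. \label{eq:over}
\end{equation}

\medskip\noindent{\it Further boxes.} Whenever the current box of octave
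$k$ fails, let $x$ be the total Kraft sum answered so far in that
octave. Cut an interval $J$ of length $20\sqrt x$ from the left end of
what remains of $[\frac34,1)$. With $h=2^{k-2}$, let $U=H_h(J)$, and let
$V$ consist of the reversals of the words of $U$. Open a box of density
$1$ on $U$ and $V$, and send to it the pending request and the later
requests of this octave. Its words lie over $J$, so they conflict with
no word outside this box.

By (\ref{eq:over}) and~(\ref{eq:big}), we have
$\sqrt x\ge2^{-k/2}/154\ge2q^{-h}$. Hence
$\mu(U)=\mu(V)\ge19\sqrt x$. The new box therefore answers a Kraft sum
of at least $361x/120\ge3x$ before it can fail. So $x$ at least
quadruples between failures, and the intervals cut for octave $k$ at
least double in length each time.

It remains to show that $[\frac34,1)$ has room for these intervals. At
any moment, let $x_k$ be the Kraft sum of the requests received from
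octave $k$. Let $F$ be the set of octaves whose first box has failed.
The intervals needed so far by an octave $k\in F$, including any that is
about to be cut, have total length at most $40\sqrt{x_k}$.
By~(\ref{eq:over}), $\sqrt{x_k}\le154\,\varepsilon\,x_k/\theta_k$.
Admissibility gives $\sum_{k\in F}x_k/\theta_k\le1$. The total length
needed is thus at most
\[
40\sum_{k\in F}\sqrt{x_k}\ \le\ 6160\,\varepsilon\ <\ \frac14 ,
\]
and every request is answered. When $\theta$ is computable and rational,
each step involves only finite searches and comparisons of real
algebraic numbers, so the rule is computable.$\hfill\square$

\section{Consequences of the Inequality and its Converse}

\subsection*{{\it Corollary 1:}}
Let a set $\Lambda$ of lengths meet exactly $N$ octaves, with
$1\le N<\infty$. Let $\gamma$ be the supremum of the numbers $c$ for
which some online rule answers all sequences from $\Lambda$ of Kraft sum
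at most $c$ with a fix-free code of the requested lengths. Then
\[
\frac1{25000\sqrt N}\le\gamma\le\frac{20}{\sqrt N}.
\]
In particular, no positive Kraft sum suffices when all lengths are
allowed.

\subsubsection*{{\it Proof:}}
Take $\theta=c$ on $\Lambda$ and $\theta=0$ elsewhere. Then
$\|\theta\|=c\sqrt N$, and Theorems 1 and 2 apply.$\hfill\square$

\medskip We next keep the full Kraft sum $1$ and ask how much the words
must be lengthened. Here the gap between the two constants no longer
matters, and we obtain an exact criterion.

\subsection*{{\it Corollary 2:}}
Let $g$ be a nondecreasing function from the positive to the nonnegative
integers. The following are equivalent.
\begin{itemize}
\item[(a)] For some integer $c\ge0$, an online rule answers every
sequence $n_1,n_2,\ldots$ with $\sum_iq^{-n_i}\le1$ by a fix-free code
with $|w_i|=n_i+g(n_i)+c$.
\item[(b)] The same holds with $|w_i|\le n_i+g(n_i)+c$.
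\item[(c)] $\displaystyle\sum_{n\ge1}\frac{q^{-2g(n)}}{n}<\infty$.
\end{itemize}
For example, an overhead of
$\frac12\log_q\log n+\alpha\log_q\log\log n+O(1)$ letters is achievable
if and only if $\alpha>\frac12$.

\subsubsection*{{\it Proof:}}
The function $f(n)=n+g(n)+c$ is strictly increasing. Put
$\theta(f(n))=q^{-g(n)-c}$, and $\theta=0$ outside the range of $f$. Then
$\sum_iq^{-n_i}\le1$ says exactly that the requests $f(n_i)$ are
admissible. By Cauchy condensation, (c) is equivalent to the finiteness
of $S=\sum_{k\ge0}q^{-2g(2^k)}$.

Assume (c) and take $c\ge1$. If $f(n)$ lies in octave $k$, then $k\ge1$,
and either $n\ge2^{k-1}$ or $g(n)+c\ge2^{k-1}$. Hence
\[
\theta_k^2\le q^{-c}\big(q^{-2g(2^{k-1})}+q^{-2^{k-1}}\big),
\qquad\mbox{so}\qquad \|\theta\|^2\le q^{-c}(S+1).
\]
For large $c$, Theorem 2 gives (a). Clearly (a) implies (b).

Now let $c\ge0$ be arbitrary. If $g(2^k)+c<2^k$, then $f(2^k)$ lies in
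octave $k$, and $q^{-2g(2^k)}\le q^{2c}\theta_k^2$. Otherwise
$q^{-2g(2^k)}\le q^{2c}q^{-2^{k+1}}$. Summing over $k$ gives
\begin{equation}
S\le q^{2c}\big(\|\theta\|^2+1\big). \label{eq:S}
\end{equation}
By Theorem 1, (b) implies (c).$\hfill\square$

\medskip The Kraft-Chaitin theorem is the basic tool for bounding the
prefix complexity $K$. In its effective form it says the following: for
any computably enumerated list of pairs $(n_i,x_i)$ with
$\sum_i2^{-n_i}\le1$, there is a constant $c_0$ such that
$K(x_i)\le n_i+c_0$ for all $i$~\cite{Chaitin,DH}.

To define the fix-free analogue of $K$, list all partial computable
functions $P_0,P_1,\ldots$ with fix-free binary domains. This can be
done effectively, by discarding any halting computation that would
violate the condition. The machine that sends $1^e0\,p\,01^e$ to
$P_e(p)$ again has a fix-free domain, and it is optimal among such
machines up to an additive constant. Let $K_{\rm fix}(x)$ be the length
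of its shortest program for $x$. Clearly
$K(x)\le K_{\rm fix}(x)+O(1)$.

\subsection*{{\it Corollary 3:}}
Let $g$ be computable and as in Corollary 2. Then
\begin{equation}
K_{\rm fix}(x)\le K(x)+g(K(x))+O(1)\quad\mbox{for all }x \label{eq:K}
\end{equation}
if and only if $\sum_n4^{-g(n)}/n<\infty$. In particular,
$K_{\rm fix}(x)-K(x)$ is at most $(\frac12+o(1))\log_2\log_2K(x)$, and
it exceeds $\frac12\log_2\log_2K(x)$ for infinitely many $x$.

\subsubsection*{{\it Proof:}}
Suppose that the series converges. Enumerate the halting programs $p$ of
an optimal prefix machine, and feed their lengths to the rule of
Corollary 2(a). This rule is computable by Theorem 2. Sending each answer
to the output of the corresponding $p$ defines a machine with fix-free
domain, which proves~(\ref{eq:K}).

For the other direction we use the standard passage from games to
complexity bounds~\cite{MMSV}. Suppose that the series diverges, and that
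(\ref{eq:K}) holds with additive constant $c$. For each $d\ge1$, put
\[
f_d(n)=n+g(n+2d)+3d .
\]
Give the length $f_d(n)$ the weight $2^{n-f_d(n)}$, and give all other
lengths weight $0$. The series for $n\mapsto g(n+2d)$ also diverges, so
by~(\ref{eq:S}) these weights have infinite norm. We can therefore
compute from $d$ a restriction of them to finitely many lengths that has
norm greater than $20$.

With these restricted weights, consider the game in which one player
makes admissible requests and the other must answer with a fix-free code
of at most the requested lengths. The game is finite, and by Theorem 1
the second player has no winning strategy. So the first player has one,
and it can be found by exhaustive search.

Run these strategies for all $d$ in parallel. When strategy $d$ requests
$f_d(n)$, take a string $x$ not used before and enumerate the pair
$(n+d,x)$. Then wait for a program of length at most $f_d(n)$ that
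outputs $x$ on the optimal fix-free machine, and use it as the answer.

The pairs from game $d$ have Kraft sum at most $2^{-d}$. Hence
$K(x)\le n+d+c_0$ for all the pairs, with $c_0$ independent of $d$. For
$d\ge\max\{c,c_0\}$, inequality~(\ref{eq:K}) gives
$K_{\rm fix}(x)\le f_d(n)$, so every wait in game $d$ ends. The answers
are distinct words of a fix-free domain. They defeat a winning strategy,
which is a contradiction.$\hfill\square$

\medskip Finally, the order $1/\sqrt{\log l_{\max}}$ cannot be improved
by tossing coins, even when the requests do not react to the answers.

\subsection*{{\it Corollary 4:}}
Let $N=\lfloor\frac14\log_2l_{\max}\rfloor$ and $1<a\le N$. For every
randomized online rule there is a fixed sequence of lengths at most
$l_{\max}$, with Kraft sum at most $3a^{5/2}/\sqrt N$, on which the rule
produces a fix-free code with $|w_i|\le l_i$ with probability at most
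$4/(a-1)$.

\subsubsection*{{\it Proof:}}
Use the rounds from the proof of Theorem 1, with $m_j=4^{2N+1-j}$ and
$\eta_j=\eta=a/N\ge q^{-m_j/2}$. This time, make each round active
independently with probability $\sqrt\eta/2$, whatever the value of
$\delta_j$. Put $G_j=\delta_j+\Delta_j$ if round $j$ is completed,
$G_j=2$ if the rule first fails in round $j$, and $G_j=0$ in later
rounds. By~(\ref{eq:tel}), $\sum_jG_j\le4$.

Condition on any history without a failure before round $j$. If
$\delta_j\ge\eta$, then $G_j\ge\eta$. Otherwise $G_j\ge2\sqrt\eta$
whenever the round is active, by~(\ref{eq:gain}) or because $G_j=2$. In
both cases the conditional expectation of $G_j$ is at least $\eta$. So
the overall probability of success is at most $4/(N\eta)=4/a$.

The expected Kraft sum of the random sequence is at most
$N\cdot\frac{\sqrt\eta}2\cdot5\eta=\frac52a^{3/2}/\sqrt N$. By Markov's
inequality, the Kraft sum is at most $3a^{5/2}/\sqrt N$ with probability
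at least $1-1/a$. On one of the sequences meeting this bound, the
probability of success is at most
$(4/a)/(1-1/a)=4/(a-1)$.$\hfill\square$

\medskip The constants in Theorems 1 and 2 do not depend on $q$. They
are far apart, and we have not tried to optimize them. The results above
do not decide the $3/4$ conjecture, in which all the lengths are known
in advance.

\begin{thebibliography}{99}

\bibitem{Kraft} L. G. Kraft, {\it A device for quantizing, grouping, and
coding amplitude-modulated pulses}, M.S. thesis, MIT, 1949.

\bibitem{McMillan} B. McMillan, Two inequalities implied by unique
decipherability, {\it IRE Trans. Inform. Theory} 2 (1956), 115--116.

\bibitem{Nagaraj} N. Nagaraj, A non-linear dynamical systems' proof of
Kraft-McMillan inequality and its converse, arXiv:0710.5898, 2007.

\bibitem{Chaitin} G. J. Chaitin, A theory of program size formally
identical to information theory, {\it J. ACM} 22 (1975), 329--340.

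\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, {\it Algorithmic
Randomness and Complexity}, Springer, 2010.

\bibitem{BL} G. Barmpalias and A. Lewis-Pye, Compression of data streams
down to their information content, arXiv:1710.02092, 2017.

\bibitem{Shen} A. Shen, The Kraft--Barmpalias--Lewis-Pye lemma revisited,
arXiv:2304.04852, 2023.

\bibitem{ABK} R. Ahlswede, B. Balkenhol and L. Khachatrian, Some
properties of fix-free codes, {\it Proc. First INTAS International
Seminar on Coding Theory and Combinatorics}, 1996, 20--33.

\bibitem{Yekhanin} S. Yekhanin, Improved upper bound for the redundancy
of fix-free codes, {\it IEEE Trans. Inform. Theory} 50 (2004),
2815--2818.

\bibitem{CZ} S. Congero and K. Zeger, The 3/4 conjecture for fix-free
codes with at most three distinct codeword lengths, {\it IEEE Trans.
Inform. Theory} 69 (2023).

\bibitem{GS} W. Gao and Z. Shan, The 3/4 conjecture for $q$-ary fix-free
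codes with at most three distinct codeword lengths, arXiv:2609.18237,
2026.

\bibitem{Robson} J. M. Robson, An estimate of the store size necessary
for dynamic storage allocation, {\it J. ACM} 18 (1971), 416--423.

\bibitem{Gilbert} E. N. Gilbert, Synchronization of binary messages,
{\it IRE Trans. Inform. Theory} 6 (1960), 470--477.

\bibitem{Lev} V. I. Levenshtein, Maximum number of words in codes without
overlaps, {\it Problems Inform. Transmission} 6 (1970), 355--357.

\bibitem{Blackburn} S. R. Blackburn, Non-overlapping codes, {\it IEEE
Trans. Inform. Theory} 61 (2015), 4890--4894.

\bibitem{MMSV} An. A. Muchnik, I. Mezhirov, A. Shen and N. Vereshchagin,
Game interpretation of Kolmogorov complexity, arXiv:1003.4712, 2010.

\end{thebibliography}

\end{document}
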